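\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Modular Inflation in Type IIB Supergravity and the Real Geometry of Cubic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Slow roll modular inflation and metastable supersymmetry breaking require a Goldstino
direction $f$ with curvature $R[f]<2/3$. In type IIB compactifications with two K\"ahler
moduli, such a direction exists exactly when the cubic volume form has positive
discriminant. Sinha conjectured that the sign of the discriminant plays this role for $n$
moduli. We prove one direction of the conjecture for all $n$, in a stronger topological
form, and disprove the other for all $n\ge3$. If the real cubic hypersurface is smooth and
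is not a projective space, the curvature condition can be met at every point of moduli
space. The same holds for every K3-fibred threefold whose moduli space is not symmetric,
although its discriminant vanishes. For $3\le n\le6$, the condition fails on a whole
component of the index cone only for the symmetric spaces. This range is sharp, since
there are open sets of further examples for every $n\ge7$. For three moduli we find the
exact criterion, in terms of the Aronhold invariants, for a smooth cubic to have an open
excluded region.
\end{abstract}

\section{Introduction}

In $D=4$, $\mathcal N=1$ supergravity, the average squared mass of the sGoldstinos is fixed
by the holomorphic sectional curvature $R[f]$ along the Goldstino direction \cite{GRS}.
Metastable de Sitter vacua and slow roll modular inflation therefore require $R[f]<2/3$,
whatever the superpotential \cite{Covi1,Covi2}. We call a point of moduli space
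\emph{allowed} if some complex direction $f$ satisfies this inequality, and \emph{excluded}
otherwise.

For the K\"ahler moduli of a type IIB Calabi-Yau orientifold, the tree level curvature is
determined by the volume $\V$, a real cubic form in $n$ variables. One would like to know
from $\V$ which points are allowed. The closest earlier results are the following.

\begin{itemize}
\item Two moduli: Covi, Gomez-Reino, Gross, Louis, Palma and Scrucca \cite{Covi1,Covi2}
showed that all points are allowed if the discriminant $\Delta_2$ is positive, and that all
are excluded otherwise.

\item Symmetric spaces: All points are excluded. This includes K3 fibrations in the limit
where the volume factorizes \cite{Covi1}. Farquet and Scrucca \cite{FS} identified the
tensor that measures the departure from a symmetric space and studied its effect on masses.

\item Three moduli: Rathlev \cite{Rathlev} treated the dual heterotic problem as a tensor
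eigenvalue problem. His product formula makes the sign of $\Delta_3$ a sufficient
condition. He also observed that the answer can vary over moduli space, and surveyed
heterotic models numerically in the plane of the Aronhold invariants.

\item Any number of moduli: Sinha \cite{Sinha} conjectured that the sign of the
discriminant $\Delta_n$ is the order parameter in type IIB. The supporting argument assumes
real Goldstino directions and leaves open which sign is favorable.
\end{itemize}

We treat all $n$ and all complex Goldstino directions. The sign of $\Delta_n$ is fixed by
taking it negative for the Fermat cubic $\sum_i x_i^3$, as is usual for $n=2,3$. Our main
results are these.

\begin{itemize}
\item Excluded points occur only for cubics in the closure of a single chamber, that of the
Fermat cubic. In particular, $\Delta_n>0$ implies that every point is allowed
(Result~\ref{r:top}).

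\item On a K3- or abelian-fibred threefold, either the moduli space is symmetric or every
point is allowed (Result~\ref{r:fib}).

\item For $n\ge3$, the condition $\Delta_n<0$ does not exclude inflation. This is already
seen inside the K\"ahler cone of an elliptic Calabi-Yau threefold (Result~\ref{r:bdy}).

\item A no-go theorem on a whole component of the index cone, other than for a symmetric
space, exists if and only if $n=2$ or $n\ge7$ (Result~\ref{r:comp}).

\item For smooth ternary cubics, the index cone has an open excluded region if and only if
the Aronhold invariants satisfy $S<0$, or $S\ge0$ and $T>S^{3/2}$ (Result~\ref{r:three}).
\end{itemize}

As in \cite{Sinha}, we neglect $\alpha'$ and $g_s$ corrections, take $h^{1,1}_-=0$, and
assume that only the $F$-terms of the K\"ahler moduli break supersymmetry.

Section~\ref{s:setup} reviews the curvature bound and turns it into an algebraic criterion.
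Section~\ref{s:results} states the results and gives examples. The proofs are in
Appendices A--D.

\section{Curvature Bounds in Effective Supergravity}\label{s:setup}

\subsection{The Order Parameter}

Let $R[f]=R_{i\bar\jmath k\bar l}f^i\bar f^{\bar\jmath}f^k\bar f^{\bar l}/\|f\|^4$, with
the sign for which a single no-scale modulus has $R[f]=2/3$. In a Minkowski vacuum and
during slow roll inflation, respectively, one has \cite{GRS,Covi2}
\begin{equation}\label{bounds}
m^2_{\rm lightest}\le 3m_{3/2}^2\Big(\frac23-R[f]\Big),\qquad
R[f]\lesssim\frac23\,\frac{m_{3/2}^2}{m_{3/2}^2+H^2}\,.
\end{equation}

Let $n\ge2$. We write $abc=d^{ijk}a_ib_jc_k$ for the intersection product of classes in
$\R^n$, and $ab$ for the linear form $c\mapsto abc$. Then $\V\propto v^3$, the real parts
of the K\"ahler coordinates are $\tau\propto v^2$, and $K=-2\ln\V$.

The \emph{index cone} \cite{Wilson} is the set of $v$ for which $v^3>0$ and the form
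$(a,b)\mapsto vab$ has signature $(1,n-1)$. It is the region where the volume and the
kinetic terms are positive, and it depends only on the intersection numbers. By the Hodge
index theorem, the K\"ahler cone lies in one of its connected components. The allowed
points form an open subset of the index cone.

Fix $v$ in the index cone and let $P=\{y:v^2y=0\}$. On $P$ we define a Euclidean inner
product, a symmetric trilinear form $C$ and a commutative product $\circ$ by
\begin{equation}
\ip ab=-\frac{vab}{v^3},\qquad \ip{a\circ b}{c}=C(a,b,c)=\frac{abc}{2v^3}\,.
\end{equation}
With $C(y)=C(y,y,y)$, this gives
\begin{equation}\label{frame}
(tv+y)^3/v^3=t^3-3t|y|^2+2C(y),
\end{equation}
which is the canonical frame of \cite{GST,FS} up to normalization. All products are
extended complex-multilinearly, and $|w|^2=\ip w{\bar w}$.

A Goldstino direction is a pair $f=(z,w)\in\mathbb C\oplus P_{\mathbb C}$, and
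\begin{equation}\label{curv}
\frac23-R[f]=\frac{4\left(|\ip ww|^2-|w\circ\bar w|^2
-\frac13\,|w\circ\bar w+2\re(\bar zw)|^2\right)}{(|z|^2+2|w|^2)^2}\,.
\end{equation}
This decomposition is due to \cite{Covi1}. Appendix A derives it in our normalization.

\subsection{An Exact Criterion}

Write $w=a+ib$ and $D=w\circ\bar w=a\circ a+b\circ b$. As $z$ varies, $\re(\bar zw)$ runs
over ${\rm span}(a,b)$. Hence $v$ is excluded if and only if
\begin{equation}\label{E}
|\ip ww|^2\le|D|^2+\tfrac13\,{\rm dist}\big(D,{\rm span}(a,b)\big)^2
\qquad\text{for all }a,b\in P .
\end{equation}
Take $b=\epsilon\,a\circ a$. The distance is then at most $|b\circ b|$, which tends to zero
with $\epsilon$. So every excluded point satisfies
\begin{equation}\label{A}
A(a):=|a\circ a|^2-|a|^4\ge0\qquad\text{for all }a\in P .
\end{equation}
This step uses complex directions, since the distance term need not vanish when $b=0$.
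Taking $D=0$ in (\ref{E}), we also find that at an excluded point
\begin{equation}\label{iso}
w\circ\bar w=0\quad\Longrightarrow\quad\ip ww=0 .
\end{equation}
Conversely, $v$ is excluded if $|w\circ\bar w|\ge|\ip ww|$ for all $w$. This holds, for
example, if there is a unit vector $c\in P$ with
\begin{equation}\label{suff}
\ip{c}{y\circ y}\ge|y|^2\qquad\text{for all }y\in P .
\end{equation}

\subsection{Symmetric Spaces}

The identity $A\equiv0$ is the equation $|\nabla C|^2=9|y|^4$, whose cubic solutions are
classified \cite{GST,Tkachev}. They are $y_1^3-3y_1(y_2^2+\dots+y_{n-1}^2)$ and the four
Cartan cubics, up to rotations. In the first case $\V$ is the product of one variable with
a Lorentzian quadratic form in the others. In the remaining cases $\V$ is the determinant
of $3\times3$ Hermitian matrices over $\R,\mathbb C,\mathbb H,\mathbb O$, and
$n=6,9,15,27$.

In all these cases the component of $v$ is the homogeneous cone of a Euclidean Jordan
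algebra. So $A\equiv0$ holds on the whole component as soon as it holds at one point. We
call such a component \emph{symmetric}. It is excluded throughout. Indeed, we can choose
the phase of $w$ so that $a\perp b$ and $|a|\ge|b|$, and then
$|\ip ww|=|a\circ a|-|b\circ b|\le|D|$.

\section{Cosmology and the Real Geometry of Cubic Forms}\label{s:results}

\subsection{The Topology of the Real Locus}

A \emph{real singular point} of $\V$ is a real $p\ne0$ with $p^2=0$. The cubics with no
such point form an open set. We call its connected component through $\sum_ix_i^3$ the
\emph{Fermat chamber}.

\begin{result}\label{r:top}
If the index cone of $\V$ contains an excluded point, then $\V$ lies in the closure of the
Fermat chamber. Every point of the index cone is allowed if either
\begin{itemize}
\item[(i)] $\V$ has no real singular point and the locus
$\{\V=0\}\subset\R\mathbb P^{n-1}$ is not diffeomorphic to $\R\mathbb P^{n-2}$, or
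\item[(ii)] $\Delta_n>0$.
\end{itemize}
\end{result}

The proof is in Appendix B1. Part (ii) is the positive half of Sinha's conjecture, with the
sign determined. Part (i) explains the two moduli criterion, since $\Delta_2>0$ says that
the real locus has three points instead of one. For $n=4$, part (i) covers four of the five
topological types of smooth real cubic surface.

\subsection{K3 and Abelian Fibrations}

The fibre class $p$ of a fibration over a curve satisfies $p^2=0$. So $\Delta_n=0$, and the
sign of the discriminant says nothing. This case is common: 7768 of the 7890 complete
intersection configurations have a manifest K3 fibration \cite{AGGL}.

\begin{result}\label{r:fib}
Let $\Omega$ be a component of the index cone. Let $p$ be a real singular point such that
$pv^2>0$ on $\Omega$ and the form $(a,b)\mapsto pab$ has only one positive eigenvalue. Then
either $\Omega$ is symmetric or every point of $\Omega$ is allowed.
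\end{result}

The proof is in Appendix B2. A fibre class satisfies the hypotheses on the component that
contains the K\"ahler cone. The eigenvalue condition follows from the Hodge index theorem,
because $p$ is a limit of K\"ahler classes. The number $pv^2$ is positive for K\"ahler $v$.
It cannot vanish on the index cone, since otherwise $p\in P$ and $|p|=0$.

The known no-go theorem for K3 fibrations is therefore special to the symmetric limit. For
example, the volume $x_1x_2^2-x_3^3$ of fibre inflation is allowed at every point. The
margin $2/3-R[f]$ may, however, be small near that limit.

\subsection{Negative Discriminant Does Not Exclude Inflation}

\begin{result}\label{r:bdy}
Let $n\ge3$. Suppose that $p^3=0$ and that $(a,b)\mapsto pab$ has signature $(1,n-1)$. As
$v\to p$ within the index cone, there are directions $f$ with $R[f]\to0$.
\end{result}

The proof is in Appendix C1. Close to $p$, the inflationary bound in (\ref{bounds}) can
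thus be met for any given ratio $H/m_{3/2}$. We give two examples.

$(i)$ \emph{An elliptic threefold.} Take the resolved generic $SU(2)$ Tate model over
$\mathbb P^2$ with $I_2$ fibres over a line. It has $n=3$. A basis consists of the pulled
back line class $p$, the section $\sigma$, and the fibral divisor $E$ disjoint from
$\sigma$. The nonzero products are
\[
p^2\sigma=1,\quad p\sigma^2=-3,\quad\sigma^3=9,\quad pE^2=-2,\quad E^3=k\in\mathbb Z .
\]
For $v=x_1(\sigma+3p)+x_2E+x_3\sigma$ we get
\[
v^3=9x_1^3-18x_1x_2^2+kx_2^3+9x_3^3 .
\]
The binary part has discriminant $2187(96-k^2)\ne0$. So $v^3$ is a sum of three independent
cubes over $\mathbb C$, and its Aronhold invariants satisfy $S=0$ and $T\neq0$. Hence
$\Delta_3=S^3-T^2<0$. On the other hand, $p$ is nef and satisfies the hypotheses of
Result~\ref{r:bdy}. The K\"ahler cone therefore contains allowed points.

$(ii)$ \emph{Swiss cheese volumes.} Let $v^3=x^3-\sum_{i=1}^{n-1}y_i^3$ with $x,y_i>0$, and
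put $\theta=\sum_iy_i^3/x^3<1$. This is the Fermat cubic, so $\Delta_n<0$. Appendix C1
shows that every point with $\theta\le1/4$ is excluded. It also shows that a point with
$\theta>1/4$ is allowed whenever the $y_i^3$ split into two groups with equal sums.

For each $n\ge3$, allowed and excluded points thus occur in the same component. The
negative half of the conjecture fails, and no other function of the intersection numbers
alone can decide whether a given point is allowed.

\subsection{No-Go Theorems on a Whole Component}

One can still ask when a whole component is excluded, as happens for $n=2$ and $\Delta_2<0$.

\begin{result}\label{r:comp}
\begin{itemize}
\item[(i)] For $3\le n\le6$, a component of the index cone is excluded throughout if and
only if it is symmetric.
\item[(ii)] For every $n\ge7$, there is a nonempty open set of cubic forms that have a
non-symmetric component which is excluded throughout.
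\end{itemize}
\end{result}

The proofs are in Appendices C2--C4. The threshold has a simple origin. The vector
$w\circ\bar w$ depends linearly on the matrix $aa^T+bb^T$, which is positive semidefinite
of rank at most two. Setting it to zero with $|w|=1$ imposes $n$ linear equations. For up
to six such equations the rank condition does not affect solvability, while for seven it
can.

\subsection{Three Moduli and the Aronhold Invariants}

Every smooth real ternary cubic has a real Weierstrass form
\begin{equation}\label{W}
X^3-3SXZ^2-2TZ^3-Y^2Z .
\end{equation}
Here $S$ and $T$ are the Aronhold invariants, normalized so that $\Delta_3=S^3-T^2$ and so
that $T>0$ for the Fermat cubic.

\begin{result}\label{r:three}
Let $n=3$ and $\Delta_3\ne0$. The set of excluded points in the index cone
\begin{itemize}
\item[(i)] is empty if $\Delta_3>0$;
\item[(ii)] is nowhere dense if $\Delta_3<0$, $S\ge0$ and $T<0$;
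\item[(iii)] has nonempty interior in all other cases, but contains no whole component.
\end{itemize}
\end{result}

Part (i) is the type IIB counterpart of Rathlev's sufficient condition, and is contained in
Result~\ref{r:top}. Parts (ii) and (iii) are proved in Appendix D.

\subsection{Summary}

Table~\ref{tab} collects the results for general $n$.

\begin{table}[ht]
\centering
\begin{tabular}{lcl}
\hline\hline
Geometry & $n$ & Allowed points\\
\hline
Smooth real locus other than $\R\mathbb P^{n-2}$ & any & all\\
$\Delta_n>0$ & any & all\\
K3- or abelian-fibred, not symmetric & any & all\\
Symmetric component & any & none\\
Swiss cheese & $\ge3$ & some but not all\\
Any non-symmetric component & $3,\dots,6$ & a nonempty open set\\
Components of Appendix C4 & $\ge7$ & none\\
\hline\hline
\end{tabular}
\caption{Where the condition $R[f]<2/3$ can be met.}\label{tab}
\end{table}

\section*{Conclusions}

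For any number of K\"ahler moduli, a positive discriminant removes the curvature
obstruction to modular inflation everywhere. So does a topologically nontrivial smooth real
locus, or a K3 fibration with non-symmetric moduli space. A negative discriminant is an
obstruction in general only for two moduli.

These statements concern a necessary condition at tree level, and do not supply a
superpotential. Results~\ref{r:top} and \ref{r:fib} apply to every point of the K\"ahler
cone. The existence statements in Results~\ref{r:comp} and \ref{r:three} refer to the index
cone, which can be larger. We do not know whether any component in
Result~\ref{r:comp}(ii) contains the K\"ahler cone of a Calabi-Yau threefold.

\section*{Appendix A: The Curvature Along a Complex Direction}

Put $x=v-h$ and $\varphi(h)=-\ln(x^3/v^3)$. The gradient of $\varphi$ is $\eta=3x^2/x^3$.
Up to a constant factor, this is the value of $\tau$ at the class $x/\sqrt{x^3}$, where
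$K=-\varphi+{\rm const}$. Since $\eta\cdot x=3$, the Legendre transform
$\eta\cdot h-\varphi$ differs from $K$ by an affine function of $\eta$. We may therefore use
it to compute $R[f]$.

For $h=sv+y$, equation (\ref{frame}) gives the Taylor terms
\begin{gather*}
\varphi_2=\tfrac12(3s^2+6|y|^2)=:\tfrac12\|h\|^2,\qquad
\varphi_3=s^3+6s|y|^2+2C(y),\\
\varphi_4=\tfrac34s^4+9s^2|y|^2+6sC(y)+\tfrac92|y|^4 .
\end{gather*}
Identify vectors and covectors using $\|\cdot\|$. Then
$\nabla\varphi_3=(s^2+2|y|^2,\;2sy+y\circ y)$. The Legendre transform has cubic term
$K_3=-\varphi_3$ and quartic term
\[
K_4=\tfrac12\|\nabla\varphi_3\|^2-\varphi_4
=\tfrac34s^4+9s^2|y|^2+6sC(y)+\tfrac32|y|^4+3|y\circ y|^2 .
\]
In terms of the derivatives of $K$,
\[
\|f\|^4R[f]=K^{(4)}(f,f,\bar f,\bar f)-\|K^{(3)}(f,f,\cdot)\|^2 .
\]
Let $f=(z,w)$, $q=\ip ww$, $D=w\circ\bar w$ and $\rho=\re(\bar zw)$. Then
$\|f\|^2=3|z|^2+6|w|^2$, and
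\begin{align*}
K^{(4)}(f,f,\bar f,\bar f)&=18|z|^4+72\re(\bar z^2q)+144|z|^2|w|^2+144\ip\rho D\\
&\quad+12|q|^2+24|w|^4+24|w\circ w|^2+48|D|^2,\\
\|K^{(3)}(f,f,\cdot)\|^2&=12|z^2+2q|^2+24|2zw+w\circ w|^2 .
\end{align*}
Using $2|\rho|^2=\re(\bar z^2q)+|z|^2|w|^2$, we obtain
\[
\|f\|^4\big(\tfrac23-R[f]\big)=36|q|^2-36|D|^2-12|D+2\rho|^2,
\]
which is (\ref{curv}).

\section*{Appendix B: Geometries That Are Allowed Everywhere}

\subsection*{B1: Proof of Result~\ref{r:top}}

Fix $c\ne0$. The cubics for which the quadratic form $\partial_c\V$ is positive definite
form a convex set, and they have no real singular points. The Fermat cubic is one of them,
with $c=(1,\dots,1)$. The connected group $GL^+(n,\R)$ acts transitively on nonzero vectors
$c$. Hence every cubic with a positive definite directional derivative lies in the Fermat
chamber.

Let $v$ be excluded. Using (\ref{frame}), consider the family
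\[
\V_s=t^3-3st|y|^2+2C(y),\qquad -1\le s\le1,
\]
a variant of the pencil in Rathlev's eigenvalue problem \cite{Rathlev}. A real singular
point of $\V_s$ satisfies $t^2=s|y|^2$ and $y\circ y=sty$. Then $y\ne0$ and
$|y\circ y|^2=s^3|y|^4$. By (\ref{A}), this is impossible for $s<1$.

Since $\partial_t\V_{-1}$ is positive definite, all $\V_s$ with $s<1$ lie in the Fermat
chamber. Thus $\V$, a positive multiple of $\V_1$, lies in its closure. If $\V$ has no real
singular point, it lies in the chamber itself.

By Ehresmann's theorem, all cubics in the chamber have diffeomorphic real loci. The chamber
contains $t(t^2+|y|^2)$, whose real locus is a hyperplane. This proves (i).

A cubic in the chamber with $\Delta_n=0$ is singular at two distinct complex conjugate
points. These points depend on $2n-2$ real parameters and impose $2n$ independent linear
conditions. To see the independence, take them as the first two coordinate points over
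$\mathbb C$; the conditions then remove the $2n$ distinct monomials $x_1^2x_j$ and
$x_2^2x_j$. The zero set of $\Delta_n$ in the chamber is therefore semialgebraic of
codimension at least two, and does not disconnect it. So $\Delta_n\le0$ on the chamber and
on its closure. This proves (ii).

\subsection*{B2: Proof of Result~\ref{r:fib}}

For $a\in P$, the class $v+a$ is singular exactly when $|a|=1$ and $a\circ a=a$. We call
such an $a$ a \emph{unit idempotent}. Let $L$ be the symmetric operator $b\mapsto a\circ b$
on $N=a^\perp\subset P$.

\begin{lemma}\label{l:spec}
At an excluded point, every eigenvalue of $L$ lies in $\{-1\}\cup[\frac12,\infty)$.
\end{lemma}

\emph{Proof.} For $b\in N$ we have $(a+b)\circ(a+b)=a+2Lb+b\circ b$, and hence
\begin{equation}\label{exp}
A(a+b)=2\ip{(2L-1)(L+1)b}{b}+4C(Lb,b,b)+A(b).
\end{equation}
By (\ref{A}) the quadratic term is nonnegative, so no eigenvalue lies in $(-1,\frac12)$.

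Now let $b$ be a unit eigenvector with eigenvalue $\mu$, and apply (\ref{E}) to
$w=a+i\epsilon b$. Here $D=a+\epsilon^2b\circ b$, and the distance is $O(\epsilon^2)$. So
$1-2\epsilon^2\le1+2\mu\epsilon^2+O(\epsilon^4)$, which gives $\mu\ge-1$. \hfill$\square$

\begin{lemma}\label{l:rigid}
If an excluded point has a unit idempotent with $L\le\frac12$, then $A\equiv0$ there.
\end{lemma}

The decomposition used below is the standard one for the equation $A\equiv0$
\cite{Tkachev,dWVP}. The new point is that the inequality (\ref{E}) is enough.

\emph{Proof.} By Lemma~\ref{l:spec}, $N=N_-\oplus N_+$, where $L=-1$ on $N_-$ and
$L=\frac12$ on $N_+$. The quadratic term in (\ref{exp}) vanishes. Since $A\ge0$, the cubic
term must vanish too. For $b=u+y$ with $u\in N_-$ and $y\in N_+$, this says
\[
-C(u,u,u)-\tfrac32C(u,u,y)+\tfrac12C(y,y,y)=0 .
\]
The three terms have different degrees in $u$, so each is zero. It follows that
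\[
u\circ u=-|u|^2a,\qquad u\circ y=\Gamma_uy\in N_+,\qquad
y\circ y=\tfrac12|y|^2a+\gamma(y).
\]
Here $\Gamma_u$ is symmetric, $\gamma(y)\in N_-$, and $\ip{\gamma(y)}u=\ip{\Gamma_uy}y$.

For unit $u$, the vectors $a_\pm=-\frac12a\pm\frac{\sqrt3}2u$ are again unit idempotents.
They act on $N_+$ as $-\frac14\pm\frac{\sqrt3}2\Gamma_u$. On an eigenvector of $\Gamma_u$,
their two eigenvalues sum to $-\frac12$. By Lemma~\ref{l:spec}, these eigenvalues must be
$-1$ and $\frac12$. Hence $\Gamma_u^2=\frac34|u|^2$ for all $u\in N_-$.

This gives $|\gamma(y)|^2\le\frac34|y|^4$, which also holds trivially if $N_-=0$. The
inequality $A(y)\ge0$ forces equality. Therefore
\[
|b\circ b|^2=\big(\tfrac12|y|^2-|u|^2\big)^2+\tfrac34|y|^4+3|u|^2|y|^2=|b|^4 .
\]
By (\ref{exp}), $A$ vanishes on $a+N$. By homogeneity it vanishes on $P$. \hfill$\square$

To prove Result~\ref{r:fib}, suppose that $v\in\Omega$ is excluded. Rescale $p$ by a
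positive factor so that $p=v+a$. For $b\in N$ we have
\[
pv^2=v^3>0,\qquad pvb=0,\qquad pb^2=v^3\ip{(2L-1)b}b .
\]
The form has only one positive eigenvalue, so $L\le\frac12$. By Lemma~\ref{l:rigid},
$\Omega$ is symmetric.

\section*{Appendix C: Excluded Regions}

\subsection*{C1: Proof of Result~\ref{r:bdy} and the Swiss Cheese Threshold}

For $0\ne b\in P$, let $e$ be the class with $ve=b^2$. Pairing this equation with $v$ and
with $P$ gives $e=-|b|^2v-2\,b\circ b$. Hence $ve^2/v^3=|b|^4-4|b\circ b|^2$, that is,
\begin{equation}\label{ratio}
\frac{|b\circ b|^2}{|b|^4}=\frac14-\frac{(v^3)(ve^2)}{4(vb^2)^2}\,.
\end{equation}
By (\ref{curv}), the direction $f=(0,b)$ has
\[
R[f]=-\frac13+\frac43\,\frac{|b\circ b|^2}{|b|^4}=-\frac{(v^3)(ve^2)}{3(vb^2)^2}\,.
\]

The class $p$ is a null vector of the Lorentzian form $pab$. Since $n\ge3$, there is a
class $b_0$ with $p^2b_0=0$ and $pb_0^2<0$. Choose $c$ with $p^2c\ne0$, and put
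$b=b_0-(v^2b_0/v^2c)\,c\in P$. As $v\to p$, we have $vb^2\to pb_0^2\ne0$ and $v^3\to0$. The
class $e$ stays bounded because the limiting form is nondegenerate. So $R[f]\to0$.

For the Swiss cheese volume, set $x=1$ and $c=(\theta,y_i)$. Then $c\in P$ and
$|c|^2=\theta$. For $a=(a_0,a_i)\in P$,
\[
ca^2=\theta a_0^2-\sum_iy_ia_i^2\le va^2 .
\]
So $\ip c{a\circ a}\le-\frac12|a|^2$. If $\theta\le\frac14$, then $-c/\sqrt\theta$
satisfies (\ref{suff}), and $v$ is excluded.

If the $y_i^3$ split into two groups with equal sums, take $b=(0,\pm y_i)\in P$, with the
sign given by the group. Then $e=(0,y_i)$ and $vb^2=ve^2=-\theta$. The ratio (\ref{ratio})
equals $1/(4\theta)$, so (\ref{A}) fails for $\theta>\frac14$.

\subsection*{C2: A Local Rigidity Lemma}

\begin{lemma}\label{l:local}
Let $O$ be an open ball of excluded points. Suppose that at every $v\in O$ there is a
$w\ne0$ with $w\circ\bar w=0$. Then $O$ lies in a symmetric component.
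\end{lemma}

\emph{Proof. Step 1: differentiation in $v$.} With the normalization $|w|=1$, the
conditions on $w$ are the polynomial equations
\[
v^2w=0,\qquad w\bar w+v^2=0 .
\]
A semialgebraic surjection has a semialgebraic section, and such a section is $C^1$ on a
dense open set \cite{vdD}. So there is a $C^1$ solution $w(v)$ near some $v\in O$. By
(\ref{iso}) it also satisfies $vw^2=0$. Thus $w=(e_1+ie_2)/\sqrt2$ with $e_1,e_2$
orthonormal. Let $\Pi$ be the orthogonal projection of $P$ onto their span.

Write the derivative of $w$ along $b\in P$ as $\zeta v+\delta$, with
$\delta\in P_{\mathbb C}$. Differentiating $v^2w=0$ gives $\zeta=2\ip bw$, so
$\re(\zeta\bar w)=\Pi b$. Differentiating $w\bar w+v^2=0$ (paired with $P$) and $vw^2=0$
then gives
\begin{equation}\label{der}
2\re(\delta\circ\bar w)=(1+\Pi)b,\qquad \ip w\delta=\ip b{w\circ w}.
\end{equation}

\emph{Step 2: the plane $\Pi P$ is a subalgebra.} The operator $1+\Pi$ is invertible. So the
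first equation in (\ref{der}) shows that, at fixed $v$, the map $w\mapsto w\circ\bar w$ from
$P_{\mathbb C}$ to $P$ is a submersion at $w$. By (\ref{iso}), the function $\re\ip ww$
vanishes on its zero set. Hence there is a Lagrange multiplier $c\in P$ with
\[
\re\ip w{\delta'}=\ip c{\re(\delta'\circ\bar w)}\qquad\text{for all }\delta'\in P_{\mathbb C}.
\]
Equivalently, $c\circ\bar w=w$.

Put $x=e_1\circ e_1$. Since $e_2\circ e_2=-x$, we have $x=\re(w\circ w)$. Taking
$\delta'=\delta$ and using (\ref{der}) gives $2x=(1+\Pi)c$, that is, $c=x+(1-\Pi)x$. Now
pair $c\circ\bar w=w$ with $\bar w$ and take the real part:
\[
1=\ip cx=|x|^2+|(1-\Pi)x|^2 .
\]
By (\ref{A}), $|x|\ge1$. So $x\in\Pi P$ and $|x|=1$.

The same argument applies to $e^{i\phi}w(v)$ for every constant phase $\phi$. So $e\circ e$
is a unit vector of $\Pi P$ for every unit $e\in\Pi P$. On this plane $C$ is harmonic,
because $e_1\circ e_1+e_2\circ e_2=0$. Hence it equals $y_1^3-3y_1y_2^2$ in a suitable
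orthonormal basis. The plane therefore contains three unit idempotents $a_1,a_2,a_3$ with
sum zero.

\emph{Step 3: the orthogonal complement.} Let $N'=\ker\Pi$. Multiplication by $a_i$
preserves $N'$; call its restriction $L_i$. Put
\[
p_i=\tfrac13(v+a_i),\qquad Q_i=\tfrac13(1-2L_i).
\]
Then $p_i^2=0$, $\sum_ip_i=v$ and $\sum_iQ_i=1$. For $y\in N'$ we have $p_ip_jy=0$ and
$p_iy^2=-v^3\ip{Q_iy}y$. By Lemma~\ref{l:spec}, each eigenvalue of $Q_i$ is either $1$ or
nonpositive.

Consider $v'=\sum_ix_ip_i$ with all $x_i$ near $1$. This point is excluded, and $v'^2y=0$
for $y\in N'$. Also $(3x_1p_1)v'^2=v'^3$. So $3x_1p_1=v'+a'$, where $a'$ is a unit
idempotent at $v'$. By Lemma~\ref{l:spec}, multiplication by $a'$ is at least $-1$. This
means $a'y^2\ge2v'y^2$, or $x_1p_1y^2\ge v'y^2$. In other words,
\[
x_2Q_2+x_3Q_3\ge0\qquad\text{for all }x_2,x_3\text{ near }1 .
\]

Let $N_i=\ker(1-Q_i)$. For small $\epsilon$, the two operators
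$Q_2+Q_3\pm\epsilon(Q_2-Q_3)$ are positive semidefinite, and their sum vanishes on $N_1$.
So each of them vanishes on $N_1$, and therefore so do $Q_2$ and $Q_3$. The same holds with
the indices permuted, so the spaces $N_i$ are mutually orthogonal. Hence
\[
\dim N'=\sum_i{\rm tr}\,Q_i\le\sum_i\dim N_i\le\dim N' .
\]
Equality shows that no $Q_i$ has a negative eigenvalue. Thus $L_1\le\frac12$. On the line in
$\Pi P$ orthogonal to $a_1$, multiplication by $a_1$ is $-1$. Lemma~\ref{l:rigid} now
applies to $a_1$. \hfill$\square$

\subsection*{C3: Three to Six Moduli}

We use the following rank theorem \cite{Barvinok}. Suppose that an affine space of real
symmetric $m\times m$ matrices meets the positive semidefinite cone in a nonempty bounded
set. If its codimension is at most five, or is six and $m\ge4$, then this set contains a
matrix of rank at most two.

Let $\Omega$ be excluded throughout, with $3\le n\le6$, and fix $v\in\Omega$. We claim that
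no unit $c\in P$ satisfies $\ip c{y\circ y}\le0$ for all $y\in P$.

Suppose that $c$ does, and put $v_r=v+rc$. For all $r\ge0$, the form $v_rab$ is negative
definite on the fixed hyperplane $P$. The function
\[
v_r^3/v^3=1-3r^2+2C(c)r^3
\]
decreases to a simple zero $r_*$, because $C(c)\le0$. Hence $v_r\in\Omega$ for
$0\le r<r_*$. At $p=v_{r_*}$ we have $p^3=0$ and $p^2c\ne0$. So $p$ is a null vector of the
form $pab$ that is not in its kernel, and the form is indefinite. It is negative definite on
$P$, so its signature is $(1,n-1)$. Result~\ref{r:bdy} then gives allowed points in
$\Omega$, a contradiction.

By the separation theorem, the claim implies that $0$ lies in the convex hull of
$\{y\circ y:|y|=1\}$. Equivalently, in an orthonormal basis $e_i$ of $P$, there is a positive
semidefinite matrix $M$ of size $m=n-1$ with
\[
{\rm tr}\,M=1,\qquad\sum_{i,j}M_{ij}\,e_i\circ e_j=0 .
\]
These are $n\le6$ equations, and codimension six can occur only for $m=5$. By the rank
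theorem we may take $M=aa^T+bb^T$. Then $w=a+ib$ is nonzero and $w\circ\bar w=0$.

This holds at every $v\in\Omega$, so $\Omega$ is symmetric by Lemma~\ref{l:local}. The
converse was shown in Section~\ref{s:setup}. This proves Result~\ref{r:comp}(i).

\subsection*{C4: Seven or More Moduli}

In this subsection $\|\cdot\|$ and the dot product are the standard ones. Write
$\R^{n-1}=\R^3\oplus\R^k$, with $k=n-4\ge3$ and coordinates $(u,s)$. Put $r=s_1+s_2+s_3$ and
\[
C_0=s_1u_1^2+s_2u_2^2+s_3u_3^2+24u_1u_2u_3-r^3-r\,(s\cdot s).
\]
This cubic has two properties.

(a) \emph{For every complex $x\ne0$, the linear form $C_0(x,\bar x,\cdot)$ is nonzero.}
Suppose it vanishes at $x=(u,s)$. Its $s_i$ and $u_i$ components, for
$\{i,j,l\}=\{1,2,3\}$, give
\[
|u_i|^2=3|r|^2+2\re(\bar rs_i)+\|s\|^2,\qquad 12\re(u_j\bar u_l)=-\re(s_i\bar u_i).
\]
The first equation implies $\frac23\|s\|^2\le|u_i|^2\le14\|s\|^2$. So $s\neq0$ and all
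$u_i\ne0$. The second then implies
\[
\frac{|\re(u_j\bar u_l)|}{|u_j||u_l|}\le\frac{\sqrt{14}}8<\frac12 .
\]
This is impossible, because two of any three lines through the origin of a plane make an
angle of at most $60^\circ$.

(b) \emph{For every real $\eta\ne0$, the form $C_0(\eta,\cdot,\cdot)$ has a positive
eigenvalue.} The Laplacians of $C_0$ in $u$ and $s$ are $2r$ and $-(2k+22)r$. So this form
has zero trace against the positive definite matrix $(k+11)1_3\oplus1_k$. It is nonzero by
(a), which proves (b).

Now consider the cubics
\[
t^3+\epsilon\big(-3t\,\eta\cdot\eta+2C_0(\eta)\big)+\epsilon^2G(t,\eta),
\]
where $G$ is any cubic whose coefficients have absolute value less than $1$. For fixed
$\epsilon>0$ they form an open set. For small $\epsilon$ the point $(1,0)$ lies in the index
cone. Let $\Omega$ be its component.

By (b) and compactness, there is a constant $B$ such that, for each $\eta$ with
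$\|\eta\|=B$, the form $x\cdot x-2C_0(\eta,x,x)$ has an eigenvalue at most $-1$. Let
$v=(1,\eta)$ with $\|\eta\|\le B$. Then $v^3=1+O(\epsilon)$, and $P$ is a graph of vectors
$a=(\alpha,x)$ with $x$ arbitrary and $\alpha=O(\epsilon\|x\|)$. On this graph, as
multilinear forms and uniformly in $\eta$ and $G$,
\begin{align*}
-\,vaa'/v^3&=\epsilon\big(x\cdot x'-2C_0(\eta,x,x')\big)+O(\epsilon^2),\\
aa'a''/(2v^3)&=\epsilon\,C_0(x,x',x'')+O(\epsilon^2).
\end{align*}

For small $\epsilon$, the first line shows that no point $(1,\eta)$ with $\|\eta\|=B$ is in
the index cone. By connectedness, $\Omega\subset\{\|\eta\|<Bt\}$. The same line gives
$|a|^2\le\kappa\epsilon\|x\|^2$ at all $(1,\eta)\in\Omega$, with a constant $\kappa$
independent of $\epsilon$.

By (a) and compactness, $\|C_0(x,\bar x,\cdot)\|\ge2\nu\|x\|^2$ for some $\nu>0$. Given
$w=(\alpha,x)\in P_{\mathbb C}$, we can therefore choose $c=(\alpha',x')\in P$ with
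$\|x'\|=1$ and $\ip{w\circ\bar w}c\ge\epsilon\nu\|x\|^2$. It follows that
\[
|w\circ\bar w|\ge\frac{\epsilon\nu\|x\|^2}{\sqrt{\kappa\epsilon}}
\ge\frac{\nu}{\kappa^{3/2}\sqrt\epsilon}\,|w|^2 .
\]
For small $\epsilon$, the last coefficient exceeds $1$. Then every point of $\Omega$ is
excluded. Moreover $A(a)>0$ for $a\ne0$, so $\Omega$ is not symmetric. This proves
Result~\ref{r:comp}(ii).

\section*{Appendix D: Three Moduli}

\subsection*{D1: Proof of Result~\ref{r:three}(ii)}

The excluded set is closed in the index cone, so it suffices to show that it contains no
ball. Suppose that it does. A smooth ternary cubic has no symmetric component. By
Lemma~\ref{l:local}, there is therefore an excluded point $v$ at which $w\circ\bar w\ne0$
for all $w\ne0$.

Since $\dim P=2$, the set $\{w\circ\bar w:|w|=1\}$ is an affine image of the disc of
positive semidefinite matrices of trace one. It is a filled ellipse, possibly degenerate,
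which misses the origin. Its point nearest to the origin is the image of a rank one matrix.
That point has the form $a\circ a$ with $|a|=1$, so its norm is at least $1$ by (\ref{A}).
By convexity, the unit vector $c$ pointing to it satisfies (\ref{suff}). Hence
\[
\frac{(v+c)(tv+y)^2}{v^3}=t^2-|y|^2-2t\ip cy+2\ip c{y\circ y}\ge|y-tc|^2 .
\]
So the quadratic form $\partial_{v+c}\V$ is positive semidefinite of rank at least two.

On the other hand, the operator $S\partial_X^2-6T\partial_Y^2+\partial_Z^2$ annihilates
(\ref{W}). So every directional derivative of $\V$ has zero trace against
${\rm diag}(S,-6T,1)$. For $S\ge0$ and $T<0$, this matrix is also positive semidefinite of
rank at least two. Two such $3\times3$ matrices have positive trace pairing, which is a
contradiction.

\subsection*{D2: Proof of Result~\ref{r:three}(iii)}

In (\ref{frame}), take $C=\alpha y_1^3+3\beta y_1y_2^2$ with $\alpha,\beta>1$.
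Multiplication by the first basis vector is ${\rm diag}(\alpha,\beta)$, so (\ref{suff})
holds strictly. Hence a neighborhood of $v$ is excluded. There is no unit idempotent, so
the cubic has no real singular point.

Put $\ell=8\beta^3-6\beta+2\alpha>0$ and
\[
Z=t-2\beta y_1,\qquad X=\ell y_1+(4\beta^2-1)Z,\qquad Y=\sqrt3\,\ell y_2 .
\]
Then $\ell^2$ times the cubic equals (\ref{W}), with
\[
S=1+4\beta^2-4\alpha\beta,\qquad T=1-2\alpha^2+6\alpha\beta-12\beta^2+8\alpha\beta^3 .
\]
A singular Weierstrass cubic has a real singular point, so $\Delta_3\ne0$ on this family. By
Result~\ref{r:top}, $\Delta_3<0$.

The rescaling $(S,T)\to(\lambda^2S,\lambda^3T)$, with $\lambda>0$, is a real change of
variables in (\ref{W}). Modulo this rescaling, the region $\Delta_3<0$ is an open arc. It
runs from $(1,1)$ through $(0,1)$, $(-1,0)$ and $(0,-1)$ to $(1,-1)$.

Our family has connected image in this arc. As $\alpha\to1$ at fixed $\beta$, we have
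$(S,T)\to((2\beta-1)^2,(2\beta-1)^3)$, which is the end point $(1,1)$. As
$\alpha\to\infty$, we have $S\sim-4\alpha\beta$ and $T\sim-2\alpha^2$, so the image tends to
$(0,-1)$. The image therefore contains the open arc between these two points.

That arc consists exactly of the cubics with $\Delta_3<0$ and either $S<0$ or $T>0$. Each of
them thus has an open excluded region. By Result~\ref{r:comp}(i), none has a whole excluded
component.

\end{document}
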